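# Holevo Information of Many Copies in Random Tensor Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Qi, Shangnan and Yang determined the Holevo information that one copy of a boundary region carries about the tensors of a random tensor network. We determine it for any number $k$ of copies, on any graph and for any bond dimensions, up to an additive error per copy that is independent of $k$ and of the bond dimensions. The answer is a minimization over bulk regions together with their partitions into clusters. It interpolates between the Hawking and Ryu–Takayanagi entropies through a sequence of transitions at which $k$ is a power of the bond dimension. We find the exponents of the number of copies at which the single-copy formula fails and at which the Page value is reached. In networks with hyperbolic expansion, the Holevo information just below the second threshold is proportional to the volume of the entanglement wedge.

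## 1 Introduction

Gravitational path integrals with wormholes often behave as averages over an ensemble of boundary theories [1]. A geometry then describes a family of states $\rho(J)$ with probabilities $p_J$. Hawking's entropy is associated with the averaged state, and the Page curve with a typical member of the family [2].

Qi, Shangnan and Yang [3] proposed to measure the size of such an ensemble by its Holevo information [4]. Their central calculation concerns a random tensor network (RTN) [5] with parent state $\rho_P$. For a boundary region $A$ with entanglement wedge $\Sigma_A$, they found at large bond dimension

$$
H_1\simeq S_A(\rho_P)-S_{A\Sigma_A}(\rho_P). \tag{1.1}
$$

An observer who repeats the experiment receives further copies with the same $J$. The relevant quantities are then

$$
\bar\rho_k=\int dJ\,p_J\,\rho_A(J)^{\otimes k},\qquad S_k=S(\bar\rho_k),\qquad H_k=S_k-k\bar S, \tag{1.2}
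$$

where $\bar S=\int dJ\,p_J\,S(\rho_A(J))$. Thus $H_k$ is the Holevo information of $k$ copies.

The two ends of this problem are understood. Besides (1.1), the single-copy Holevo information has been studied for projected ensembles [6], and a related entanglement wedge of unknown couplings was introduced in [7]. At the other end, Renner and Wang [8] showed that the entropy per copy tends to the Page value as $k\to\infty$; see also [9–11] for the baby universe description of many black holes. Replica calculations in RTNs, including entanglement spectra [12, 13] and frame potentials [14], treat a fixed number of replicas. To our knowledge, the entropy between the two ends has not been determined for general networks. There $k$ is a power of the bond dimension, so the $k!$ permutations at each vertex compete with the domain wall energy. The normalization $p_J^{-k}$ also cannot be replaced by its average.

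In this paper we solve the problem for all $k$. Sec. 2 states the formula and proves the upper bound. Sec. 3 describes the resulting phases. It also shows that (1.1), including its matter term, holds per copy up to the first transition. Sec. 4 contains a conjecture for gravity, on which nothing else depends, and Sec. 5 discusses limitations. The lower bound, which is the main technical step, is derived in Appendix A. Appendix B treats the first phase more precisely.

## 2 Tensor network models

We use the ensemble of [3]. Take a finite graph with a set $B$ of $V\ge1$ bulk vertices and two further vertices, $A$ and $C$, representing a boundary region and its complement. Parallel edges are allowed and loops are not. Each edge $e$ carries a maximally entangled pair $|e\rangle$ of dimension $D_e$. The parent state is

$$
|\Psi\rangle=\bigotimes_e|e\rangle\otimes|\Psi_r\rangle ,\qquad \rho_P=|\Psi\rangle\langle\Psi| .
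$$

Here $\Psi_r$ is an arbitrary state of matter qudits placed on the vertices, and $r$ is the total dimension of those on $A$ and $B$. Mixed matter states are included by placing a purification in $C$. Hawking pairs can be included as edges.

Each bulk vertex is projected on an independent Haar random vector. With $|J\rangle=\bigotimes_x|J_x\rangle$ and $\int dJ\,|J\rangle\langle J|=\mathbb I_B$, the ensemble is

$$
p_J\,\rho_A(J)={\rm tr}_C\,\langle J|\rho_P|J\rangle ,\qquad {\rm tr}\,\rho_A(J)=1 .
$$

For a set $Y$ of vertices, let $\partial Y$ be the set of edges with exactly one end in $Y$, and define

$$
w(Y)=\sum_{e\in\partial Y}\log D_e .
$$

Logarithms are natural. We write $A\Sigma=\{A\}\cup\Sigma$ and $t_+=\max(t,0)$.

A *configuration* is a region $\Sigma\subset B$ together with a partition $\mathcal P$ of $\Sigma$ into *clusters*. Its *cost* is the bracket in

$$
\boxed{\;s(k)=\min_{\Sigma,\mathcal P}\Big[\,w(A\Sigma)+\sum_{X\in\mathcal P}\big(w(X)-\log k\big)_+\Big].\;} \tag{2.1}
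$$

This is defined for all real $k\ge1$. Since $w(A)\le w(A\Sigma)+\sum_Xw(X)$, we have $s(1)=w(A)$. At the other end, $s(\infty)=\min_\Sigma w(A\Sigma)$ is the minimal cut. A partition has at most $V$ clusters, so

$$
s(k)-V\log 2\le s(2k)\le s(k). \tag{2.2}
$$

**Theorem 1.** *Let $c_V=(V+3)\log\,(V+2)!+(2V+8)\log2$. For every graph, all bond dimensions, every matter state and every integer $k\ge1$,*

$$
s(k)-c_V\;\le\;S_{k+1}-S_k\;\le\;\frac{S_k}{k}\;\le\;s(k)+V\log(2e)+2\log r . \tag{2.3}
$$

*Consequently,*

$$
\Big|\frac{H_k}{k}-\big[s(k)-s(\infty)\big]\Big|\le c_V+2\log r . \tag{2.4}
$$

For $k=1$ this gives the area term of (1.1). For larger $k$, the observer pays the area of $\Sigma$ and an additional entropy for each cluster of unknown tensors in $\Sigma$. This additional entropy decreases with $k$, because the copies of a cluster lie in a symmetric subspace.

The middle inequality in (2.3) is standard. By strong subadditivity and permutation invariance, the increments $S_{j+1}-S_j$ do not increase with $j$, and $S_0=0$.

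To prove the last inequality, fix a configuration. Write $\Psi=\Phi\otimes\Psi'$, where $\Phi$ contains the pairs with both ends in the same cluster. Contracting the tensors of a cluster $X$ with its internal pairs gives a linear functional $t_X(J)$ on the space $\mathcal K_X$ of its remaining legs. This space has dimension $d_X=r_Xe^{w(X)}$, where the matter dimensions satisfy $\prod_Xr_X\le r$.

Let $\mathcal L\subset\mathcal H_A\otimes\bigotimes_X\mathcal K_X$ be the support of the reduced state of $\Psi'$. Then $\dim\mathcal L\le re^{w(A\Sigma)}$, and $\rho_A(J)$ is supported on $\big(\bigotimes_Xt_X(J)\big)\mathcal L$. Hence every $\rho_A(J)^{\otimes k}$ is supported on the image of

$$
\mathcal L^{\otimes k}\otimes\bigotimes_X{\rm Sym}^k(\mathcal K_X^*)
$$

under one fixed contraction map. It follows that

$$
S_k\le k\,\big[w(A\Sigma)+\log r\big]+\sum_X\log\binom{d_X+k-1}{k}.
$$

The bound $\binom{d+k-1}{k}\le[2e\max(1,d/k)]^k$ now gives the last inequality in (2.3).

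The first inequality says that this count misses no further structure. We prove it in Appendix A by bounding the conditional entropy of one more copy. Gaussian integration by parts reduces that bound to a calculation with at most $V+2$ replicas, however large $k$ is. Appendix A.1 also recalls that

$$
s(\infty)-V\log2\le\bar S\le s(\infty)+\log r . \tag{2.5}
$$

Equations (2.3) and (2.5) imply (2.4).

We will also need the fact that overlapping clusters give no advantage. The proof is the usual uncrossing argument for cuts [15].

**Lemma 1.** *Let $Y_0$ contain $C$ but not $A$, and let $Y_1,\dots,Y_m\subset B$. Suppose these sets together cover $B$. Then some configuration with $\Sigma\supset B\setminus Y_0$ has cost at most*

$$
w(Y_0)+\sum_{j\ge1}\big(w(Y_j)-\log k\big)_+ .
$$

*Proof.* Checking each edge gives $w(Y\setminus Y')+w(Y'\setminus Y)\le w(Y)+w(Y')$. So when two sets overlap, the overlap can be removed from one of them without increasing its $w$. This preserves their union and keeps $C$ in $Y_0$. Repeat until the sets are disjoint. The nonempty $Y_j$ with $j\ge1$ then partition $\Sigma=B\setminus Y_0$, and $w(A\Sigma)=w(Y_0)$. ∎

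## 3 Phases in the number of copies

In this section the graph and the matter state are fixed, all $D_e=D$, and $D\to\infty$. Put $\gamma_\Sigma=\partial(A\Sigma)$, and let $\gamma_A$ be a minimal cut. For $k=\lfloor D^\kappa\rfloor$, Theorem 1 gives

$$
\frac{H_k}{k}=\Big\{\min_{\Sigma,\mathcal P}\Big[|\gamma_\Sigma|+\sum_{X\in\mathcal P}\big(|\partial X|-\kappa\big)_+\Big]-|\gamma_A|\Big\}\log D+O(1). \tag{3.1}
$$

The coefficient of $\log D$ is piecewise linear in $\kappa$. Its slope is minus the number of clusters with $|\partial X|>\kappa$ in the optimal configuration.

### 3.1 One and two tensors

For a single tensor with boundary dimensions $d_A\ge d_C$ and no matter,

$$
\frac{H_k}{k}=\min\Big\{\log\frac{d_A}{d_C},\ \Big(\log\frac{d_Ad_C}{k}\Big)_+\Big\}+O(1). \tag{3.2}
$$

The transitions occur at $k\sim d_C^2$ and $k\sim d_Ad_C$. The second is the familiar scale for tomography of a state of rank $d_C$ [16]. This special case is also accessible by Schur–Weyl duality.

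The role of the partition appears with two tensors. Join them by $m$ edges, and give each $a$ edges to $A$ and $c$ edges to $C$. Assume $a>c$ and $2c<m<a+c$. Comparing the configurations gives four phases.

| Range of $\kappa$ | Optimal configuration | $\lim H_k/(k\log D)$ |
|---|---|---|
| $0\le\kappa\le4c$ | $\Sigma$ empty | $2a-2c$ |
| $4c\le\kappa\le2m$ | both tensors, one cluster | $2a+2c-\kappa$ |
| $2m\le\kappa\le a+c+m$ | both tensors, two clusters | $2(a+c+m-\kappa)$ |
| $\kappa\ge a+c+m$ | both tensors, two clusters of zero cost | $0$ |

At leading order, the internal bond has no effect on the entropy until $k\sim D^{2m}$. At that point the optimal region stays the same while its partition changes.

### 3.2 The Hawking and Page thresholds

While the empty region is the unique minimizer, the error in Theorem 1 can be made to vanish.

**Theorem 2.** *Suppose that at $k=D^\kappa$ every configuration with $\Sigma\neq\emptyset$ costs strictly more than $w(A)$. Then there is $\eta>0$ such that, uniformly for $1\le k\le D^\kappa$,*

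$$
H_k=k\,\big[H_1-O(D^{-\eta}\log D)\big].
$$

The proof is in Appendix B. The hypothesis does not depend on $D$. It holds for small $\kappa>0$ whenever every bulk vertex has a path to $C$ through the bulk.

Thus (1.1), with its matter contribution, is also the information per copy throughout this range. Conversely, once some configuration costs less than $w(A)$, equation (3.1) shows that $H_k/k$ falls below $H_1$ by a positive multiple of $\log D$.

The last transition has a closed form. By submodularity, the minimizers of $|\gamma_\Sigma|$ are closed under intersection. From now on $\Sigma_A$ denotes the smallest one. Define

$$
\kappa_{\rm Page}=\max_{x\in\Sigma_A}\ \min_{X\subset B,\ x\in X}|\partial X| ,
$$

with $\kappa_{\rm Page}=0$ if $\Sigma_A$ is empty.

**Corollary 1.** *If $\kappa\ge\kappa_{\rm Page}$, then $S_k/k=\bar S+O(1)$. If $\kappa<\kappa_{\rm Page}$, then $S_k/k$ exceeds $\bar S$ by a positive multiple of $\log D$.*

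*Proof.* If $\kappa\ge\kappa_{\rm Page}$, cover $\Sigma_A$ by sets with $|\partial X|\le\kappa$. Lemma 1, with $Y_0$ the complement of $A\Sigma_A$, gives $s(D^\kappa)=s(\infty)$. Conversely, this equality requires a configuration in which $\gamma_\Sigma$ is minimal and every cluster has $|\partial X|\le\kappa$. Then $\Sigma\supset\Sigma_A$, so $\kappa\ge\kappa_{\rm Page}$. Now apply (3.1). ∎

This gives the number of copies needed for the limit in [8] to be reached at leading order. The exponent is at most the largest degree of a bulk vertex, even when the Ryu–Takayanagi surface is much larger.

### 3.3 From area to volume

Suppose that every bulk vertex has degree $z$, and that for some $h>0$

$$
|\partial X|\ge z+h\,(|X|-1)\qquad\text{for all nonempty }X\subset B. \tag{3.3}
$$

This is an isoperimetric inequality of hyperbolic type. For example, it holds with $h=z-2$ on any finite piece of the $z$-regular tree, $z\ge3$.

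**Corollary 2.** *Let $\kappa=z-\delta\ge0$ with $0\le\delta\le h$. Then*

$$
\frac{S_k}{k}=\min_{\Sigma\subset B}\big(|\gamma_\Sigma|+\delta\,|\Sigma|\big)\log D+O(1). \tag{3.4}
$$

*If also $\delta\,|\Sigma_A|\le1$, then*

$$
\frac{H_k}{k}=|\Sigma_A|\,\log\frac{D^z}{k}+O(1). \tag{3.5}
$$

*Proof.* By (3.3), $|\partial X|-\kappa\ge\delta|X|$, with equality for single vertices. So the partition into single vertices is optimal, which gives (3.4). A region with minimal cut contains $\Sigma_A$. Every other region has $|\gamma_\Sigma|\ge|\gamma_A|+1\ge|\gamma_A|+\delta|\Sigma_A|$. Hence $\Sigma_A$ minimizes (3.4). ∎

The same ensemble therefore gives a difference of areas for few copies and the volume of the entanglement wedge near the Page threshold. The functional in (3.4) is the lattice version of the one whose extrema have constant mean curvature.

## 4 Conjecture about the gravity case

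This section is conjectural. Consider a black hole of entropy $S_{\rm BH}$ whose radiation has Hawking entropy $S_{\rm rad}>S_{\rm BH}$. Treating the interior as a single cluster, (3.2) suggests that $k$ identically prepared black holes have

$$
\frac{H_k}{k}\simeq\min\big\{S_{\rm rad}-S_{\rm BH},\ (S_{\rm rad}+S_{\rm BH}-\log k)_+\big\}.
$$

The first branch is the conjecture of [3]. The second would take over at $k\sim e^{2S_{\rm BH}}$, with the term $-\log k$ arising from the $k!$ ways of gluing the interiors.

More generally, one may try replacing $w$ in (2.1) by generalized entropy. Clusters near the cutoff scale would then make the answer depend on the ultraviolet completion. In an RTN these clusters reflect the independence of the parameters at different vertices, a property that [3] identifies as a difference from gravity. The dependence of $H_k$ on $k$ could therefore test whether the parameters of a gravitational ensemble are local.

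## 5 Discussion

We have determined the Holevo information of an RTN for every number of copies. Equation (2.3) also determines the conditional entropy of each new copy given the earlier ones, to the same accuracy.

There are two limitations. First, the constant $c_V=O(V^2\log V)$ has not been optimized. The formula is informative at large bond dimension, and does not address large networks at fixed $D$. Second, beyond the range of Theorem 2 we do not resolve the terms of order one per copy, which include the entropy of a matter state of fixed dimension. Finding those terms, and the analogue of (2.1) for the Sachdev–Ye–Kitaev ensembles of [3], remain open.

## A Lower bound on the entropy of the averaged state

### A.1 Gaussian tensors

Let $g_{x,i}$ be independent standard complex Gaussians, where $i$ labels a basis at the bulk vertex $x$. Let $\mathbb E$ denote their average. With $\mathcal H=\mathcal H_A\otimes\mathcal H_C$, define

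$$
\psi=\sum_{i_1,\dots,i_V}g_{1,i_1}\cdots g_{V,i_V}\,\langle i_1\dots i_V|\Psi\rangle\in\mathcal H,
$$

$$
p=\|\psi\|^2,\qquad \pi={\rm tr}_C|\psi\rangle\langle\psi|,\qquad \rho=\pi/p .
$$

Then $\mathbb E\,p=1$ and $p>0$ almost surely. The direction of each $g_x$ is Haar distributed and independent of its length, and $\rho$ depends only on the directions. Therefore

$$
\bar\rho_k=\mathbb E\,[p\,\rho^{\otimes k}],\qquad \bar S=\mathbb E\,[p\,S(\rho)].
$$

The upper bound in (2.5) follows from the Schmidt rank across a minimal cut. For the lower bound, use $-S(\rho)\le\log{\rm tr}\rho^2$ and Jensen's inequality:

$$
-\bar S\le\mathbb E\Big[p\log\frac{{\rm tr}\,\pi^2}{p}\Big]-\mathbb E[p\log p]\le\log\mathbb E\,{\rm tr}\,\pi^2 .
$$

The two-replica calculation of [5] gives $\mathbb E\,{\rm tr}\,\pi^2=\sum_\Sigma{\rm tr}\,\rho_{P,A\Sigma}^2\le2^Ve^{-s(\infty)}$. This proves (2.5).

Now fix $k$. For real $K\ge1$, let $q_K$ be the probability that a Poisson variable of mean $Kp$ is at least $k$. Define two operators on $\mathcal H_A^{\otimes(k+1)}$:

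$$
\omega_K=\mathbb E\,[\,q_K\,\pi\otimes\rho^{\otimes k}\,],\qquad \tau=\mathbb I_A\otimes\mathbb E\,[\rho^{\otimes k}] .
$$

As $K$ grows, $\omega_K$ increases to $\bar\rho_{k+1}$. A Poisson variable $\ell$ of mean $\lambda$ satisfies $\lambda\Pr(\ell<k)=\sum_{j=1}^kj\Pr(\ell=j)\le k$. Hence

$$
1-{\rm tr}\,\omega_K\le k/K . \tag{A.1}
$$

**Lemma 2.** *Let $\Gamma=((V+2)!)^{V+3}$. For every operator $Z$,*

$$
|{\rm tr}(\omega_KZ)|^2\le\Gamma\,e^{-s(K)}\,{\rm tr}(\tau ZZ^\dagger).
$$

We prove this in A.2 and A.3, and deduce Theorem 1 in A.4.

### A.2 Coherent states and integration by parts

We first remove the denominators in $\rho^{\otimes k}$. In the space $\mathcal F=\bigoplus_{\ell\ge0}\mathcal H^{\otimes\ell}$, put

$$
e(v)=\bigoplus_\ell\frac{v^{\otimes\ell}}{\sqrt{\ell!}},\qquad f=e^{-Kp/2}\,e(\sqrt K\psi).
$$

Since $\langle e(u),e(v)\rangle=e^{\langle u,v\rangle}$, the coherent state $f$ is normalized. It contains a Poisson number of copies of $\psi/\sqrt p$, with mean $Kp$.

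Extend $Z$ to a bounded operator $\tilde Z$ on $\mathcal H_A\otimes\mathcal F$. In each sector $\ell\ge k$, it acts as $Z$ on $\mathcal H_A$ and the $A$ parts of the first $k$ factors. In the other sectors it is zero. Write $\tilde Z_{ba}=\langle b|\tilde Z|a\rangle$ for a basis of $\mathcal H_A$, and $\psi^{ac}$ for the components of $\psi$. Then

$$
{\rm tr}(\omega_KZ)=\sum_{a,b,c}\mathbb E\Big[\,\overline{\psi^{bc}}\,\psi^{ac}\,\langle f|\tilde Z_{ba}|f\rangle\Big]. \tag{A.2}
$$

We also have $\sum_{a,b}\mathbb E\|\tilde Z_{ba}^\dagger f\|^2\le{\rm tr}(\tau ZZ^\dagger)$, because $q_K\le1$. For any random vectors $\xi_{ab}\in\mathcal F$, the Cauchy–Schwarz inequality therefore gives

$$
\Big|\sum_{a,b}\mathbb E\,\langle f|\tilde Z_{ba}|\xi_{ab}\rangle\Big|^2\le{\rm tr}(\tau ZZ^\dagger)\,\sum_{a,b}\mathbb E\|\xi_{ab}\|^2 . \tag{A.3}
$$

Let $F$ be the union of all $X\subset B$ with $w(X)\le\log K$, and let $U=B\setminus F$. We integrate by parts only at the vertices of $U$. For $X\subset U$, write $\partial_{i_X}=\prod_{x\in X}\partial/\partial g_{x,i_x}$ for the holomorphic derivatives. By multilinearity,

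$$
\overline{\psi^{bc}}=\sum_{i_U}\Big(\prod_{x\in U}\bar g_{x,i_x}\Big)\,\overline{\partial_{i_U}\psi^{bc}},
$$

and the last factor does not depend on the $g_x$ with $x\in U$. Apply $\mathbb E[\bar g\,G]=\mathbb E[\partial G/\partial g]$ to each such vertex in (A.2). This is legitimate because all derivatives of $f$ are polynomially bounded. We obtain

$$
{\rm tr}(\omega_KZ)=\sum_{a,b,c,i_U}\mathbb E\Big[\,\overline{\partial_{i_U}\psi^{bc}}\ \partial_{i_U}\big(\psi^{ac}\langle f|\tilde Z_{ba}|f\rangle\big)\Big]. \tag{A.4}
$$

The derivatives treat $\bar\psi$ as constant. Their action on $\langle f|\tilde Z_{ba}|f\rangle$ is thus the action on $\langle f|\tilde Z_{ba}|\varphi(v)\rangle$ through the argument $v=\psi$ alone, where

$$
\varphi(v)=e^{Kp/2-K\langle\psi,v\rangle}\,e(\sqrt Kv),\qquad \varphi(\psi)=f .
$$

A direct calculation gives $\langle\varphi(\psi+u'),\varphi(\psi+u)\rangle=e^{K\langle u',u\rangle}$. Let $L_n:\mathcal H^{\otimes n}\to\mathcal F$ be the $n$th derivative of $\varphi$ at $\psi$. Differentiating this identity shows that $L_n^\dagger L_n$ is $n!K^n$ times the symmetric projector. In particular,

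$$
\|L_n\|^2\le n!\,K^n. \tag{A.5}
$$

The product and chain rules turn (A.4) into a sum over *splittings* $\mathcal X=(X_0;\{X_1,\dots,X_n\})$ of $U$. The possibly empty set $X_0$ collects the derivatives acting on $\psi^{ac}$. The nonempty sets $X_1,\dots,X_n$ partition the rest of $U$. The result is

$$
{\rm tr}(\omega_KZ)=\sum_{a,b}\mathbb E\,\langle f|\tilde Z_{ba}|\xi_{ab}\rangle,\qquad \xi_{ab}=\sum_{\mathcal X}L_nT^{ab}_{\mathcal X}, \tag{A.6}
$$

where

$$
T^{ab}_{\mathcal X}=\sum_{c,i_U}\overline{\partial_{i_U}\psi^{bc}}\ \,\partial_{i_{X_0}}\psi^{ac}\ \bigotimes_{j=1}^n\partial_{i_{X_j}}\psi\ \in\mathcal H^{\otimes n}.
$$

A sum over partitions with a power of $K$ for each block also occurs in Latała's moment estimates for Gaussian chaos [17]. Here we need only the second moments

$$
W_{\mathcal X}=\sum_{a,b}\mathbb E\|T^{ab}_{\mathcal X}\|^2 .
$$

### A.3 The sum over permutations

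The expression $W_{\mathcal X}$ contains $n+2$ kets and $n+2$ bras. Label them by $\{*,0,1,\dots,n\}$ as follows, using primes for the summation indices in $\overline T$.

| Label | Ket | Bra |
|---|---|---|
| $0$ | $\partial_{i_{X_0}}\psi^{ac}$ | $\overline{\partial_{i_U}\psi^{bc}}$ |
| $*$ | $\partial_{i'_U}\psi^{bc'}$ | $\overline{\partial_{i'_{X_0}}\psi^{ac'}}$ |
| $j\ge1$ | $\partial_{i_{X_j}}\psi$ | $\overline{\partial_{i'_{X_j}}\psi}$ |

By Wick's theorem, $W_{\mathcal X}$ is a sum over permutations $\sigma_x$ that join kets to bras at each vertex. The explicit index contractions impose these conditions:

- $\sigma_C={\rm id}$ and $\sigma_A=(0\,*)$.
- For $x\in X_0$, $\sigma_x(0)=0$ and $\sigma_x(*)=*$.
- For $x\in X_j$ with $j\ge1$, $\sigma_x(j)=0$ and $\sigma_x(*)=j$.

There is no condition at the vertices of $F$.

Let $d(\sigma,\sigma')$ be the least number of transpositions relating two permutations. An edge $e=xy$ contributes $D_e^{-d(\sigma_x,\sigma_y)}$. The matter state contributes the expectation value of a unitary, which has modulus at most one. So each term has modulus at most $e^{-\mathcal E}$, where

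$$
\mathcal E=\sum_{e=xy}d(\sigma_x,\sigma_y)\log D_e .
$$

As usual in RTN spin models [5, 12, 13], we bound this energy by cuts. Here we need $n+1$ cuts at once. Define

$$
\mu_0(\sigma)=\tfrac12\big(\mathbf 1[\sigma(0)=0]+\mathbf 1[\sigma(*)=*]\big),
$$

$$
\mu_j(\sigma)=\tfrac12\big(\mathbf 1[\sigma(j)=0]+\mathbf 1[\sigma(*)=j]\big),\qquad 1\le j\le n.
$$

We claim that

$$
\sum_{j=0}^n|\mu_j(\sigma)-\mu_j(\sigma')|\le d(\sigma,\sigma'). \tag{A.7}
$$

It suffices to take $\sigma'=\sigma t$ with $t$ a transposition. If $\sigma(*)=0$, the vector $\mu(\sigma)$ vanishes. Otherwise it is a probability vector, with one half of its mass placed according to $\sigma^{-1}(0)$ and the other half according to $\sigma(*)$. Thus (A.7) is immediate if either permutation sends $*$ to $0$.

Suppose neither does. To change both $\sigma^{-1}(0)$ and $\sigma(*)$, the transposition would have to exchange $\sigma^{-1}(0)$ with $*$. That would give $\sigma'(*)=0$. So at most one half of the mass moves, which proves (A.7).

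Regard each $\mu_j(\sigma_x)$ as a function on the vertices, with values in $[0,1]$. By (A.7),

$$
\mathcal E\ge\sum_{j=0}^n\sum_{e=xy}|\mu_j(\sigma_x)-\mu_j(\sigma_y)|\log D_e
=\sum_{j=0}^n\int_0^1w\big(\{x:\mu_j(\sigma_x)>t\}\big)\,dt .
$$

For each $j$, choose a level set $Y_j$ whose $w$ is at most the corresponding integral. The conditions on the permutations give

$$
X_0\cup\{C\}\subset Y_0,\qquad A\notin Y_0,\qquad X_j\subset Y_j\subset B\quad(j\ge1).
$$

For $j\ge1$, the set $Y_j$ meets $U$, so $w(Y_j)>\log K$ by the definition of $F$. Therefore

$$
\mathcal E-n\log K\ \ge\ w(Y_0)+\sum_{j=1}^n\big(w(Y_j)-\log K\big)_+ . \tag{A.8}
$$

The sets $Y_0,\dots,Y_n$ cover $U$. Add the sets with $w(X)\le\log K$, which cover $F$ at no cost. Lemma 1 then shows that the right side of (A.8) is at least $s(K)$.

There are at most $((V+2)!)^V$ assignments of permutations, so

$$
K^nW_{\mathcal X}\le((V+2)!)^V\,e^{-s(K)} .
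$$

There are at most $(V+1)!$ splittings, and $n\le V$. The triangle inequality and (A.5) give

$$
\sum_{a,b}\mathbb E\|\xi_{ab}\|^2\le\Big(\sum_{\mathcal X}\sqrt{n!\,K^nW_{\mathcal X}}\Big)^2\le\Gamma e^{-s(K)} . \tag{A.9}
$$

Together with (A.3) and (A.6), this proves Lemma 2. ∎

### A.4 The conditional entropy

The operators $\omega_K$ are supported on the support of $\tau$, where we take inverses. Choosing $Z=\tau^{-1}\omega_K$ in Lemma 2 gives the Hilbert–Schmidt bound

$$
\|\tau^{-1/2}\omega_K\|_2^2\le\Gamma e^{-s(K)} . \tag{A.10}
$$

Put $K_j=2^jk$. Define $\Delta_0=\omega_{K_0}$ and $\Delta_j=\omega_{K_j}-\omega_{K_{j-1}}$ for $j\ge1$. These operators are positive and sum to $\bar\rho_{k+1}$. Their traces $t_j$ form a probability distribution. By (A.1),

$$
\sum_jj\,t_j=\sum_{i\ge0}(1-{\rm tr}\,\omega_{K_i})\le2 .
$$

Comparison with the distribution $2^{-j-1}$ then gives $-\sum_jt_j\log t_j\le3\log2$. By (A.10) and (2.2),

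$$
\|\tau^{-1/2}\Delta_j\|_2^2\le4\Gamma\,2^{jV}e^{-s(k)} .
$$

Let $\mathcal D(\omega\|\tau)={\rm tr}\,\omega(\log\omega-\log\tau)$. It is convex in $\omega$. For a state $\omega$ it obeys Petz's bound $\mathcal D(\omega\|\tau)\le\log{\rm tr}(\omega^2\tau^{-1})$ [18]. Hence, omitting terms with $t_j=0$,

$$
\begin{aligned}
S_k-S_{k+1}&=\mathcal D(\bar\rho_{k+1}\|\tau)-\mathcal D\big(\bar\rho_k\,\|\,\mathbb E\rho^{\otimes k}\big)\\
&\le\sum_jt_j\,\mathcal D(\Delta_j/t_j\,\|\,\tau)\\
&\le\sum_jt_j\log\frac{4\Gamma\,2^{jV}e^{-s(k)}}{t_j^2}\\
&\le-s(k)+\log\Gamma+(2V+8)\log2 .
\end{aligned}
$$

The last line is $-s(k)+c_V$. This completes the proof of Theorem 1. ∎

## B Entropy of the averaged state in the Hawking phase

We prove Theorem 2. There are finitely many configurations, and their costs divided by $\log D$ are continuous in $\kappa$. We can therefore choose $\eta>0$ such that, at $K=D^{\kappa+\eta}$, every configuration with $\Sigma\ne\emptyset$ costs at least $w(A)+2\eta\log D$. Use this $K$ in Appendix A, with any $1\le k\le D^\kappa$.

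The term $n=0$ in $\xi_{ab}$ is $(\mathbb E_U\pi)_{ab}\,f$, where $\mathbb E_U$ averages only over the vertices in $U$. Define

$$
\xi'_{ab}=\xi_{ab}-(\bar\rho_1)_{ab}\,f .
$$

Since $\mathbb E\|\mathbb E_U\pi-\bar\rho_1\|_2^2=\mathbb E\|\mathbb E_U\pi\|_2^2-\|\bar\rho_1\|_2^2$, this subtraction removes from the $n=0$ sum exactly the term in which every bulk permutation is the identity.

Every remaining term has a bulk vertex with $\mu_0=0$. For $n\ge1$, take a vertex of $X_1$. For $n=0$, take a vertex with $\sigma_x=(0\,*)$. That vertex is not in $Y_0$, so Lemma 1 produces a configuration with $\Sigma\ne\emptyset$. The argument for (A.9) now gives

$$
\sum_{a,b}\mathbb E\|\xi'_{ab}\|^2\le\Gamma\,e^{-w(A)}D^{-2\eta}.
$$

Let $\nu=\mathbb E[q_K\rho^{\otimes k}]$. Replacing $\xi$ by $\xi'$ in (A.6) replaces $\omega_K$ by $\omega_K-\bar\rho_1\otimes\nu$. For $\|Z\|\le1$ we have ${\rm tr}(\tau ZZ^\dagger)\le\dim\mathcal H_A\le re^{w(A)}$. Thus (A.3) implies

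$$
\|\omega_K-\bar\rho_1\otimes\nu\|_1\le\sqrt{r\Gamma}\,D^{-\eta}.
$$

By (A.1), $\|\bar\rho_{k+1}-\omega_K\|_1\le D^{-\eta}$. Tracing out the first copy in these two bounds gives $\|\bar\rho_k-\nu\|_1=O(D^{-\eta})$. Therefore

$$
\epsilon:=\|\bar\rho_{k+1}-\bar\rho_1\otimes\bar\rho_k\|_1=O(D^{-\eta}).
$$

The Alicki–Fannes inequality [19] states that two states at trace norm distance $\epsilon\le1$ have conditional entropies $S(A|E)$ differing by at most $4\epsilon\log\dim\mathcal H_A+2h_2(\epsilon)$, where $h_2$ is the binary entropy. It gives

$$
S_{k+1}-S_k=S_1-O(D^{-\eta}\log D).
$$

Finally, $S_{k+1}-S_k\le S_k/k\le S_1$. Subtracting $\bar S$ proves Theorem 2. ∎
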